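\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
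\newcommand{\X}{\bm{X}}
\newcommand{\I}{\bm{I}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bG}{\bm{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}
\title{The exact phase transition for detecting geometry\\ in latent space graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random graph on $n$ Gaussian points in $\RR^d$ whose edge probabilities are given by a distribution function, stretched by a factor $r\sqrt d$, of the inner products. Liu and R\'acz showed that this graph is close to an \ER{} graph when $r^4d\gg n^3$, and conjectured that the true transition is at $r^6d\asymp n^3$. We prove the conjecture for all $d$ and $r$. We also give a formula for the total variation distance between the two graphs, with an error that tends to zero uniformly in $d$ and $r$. The formula needs only a H\"older condition on the distribution function at one point, and it identifies the H\"older exponent below which the conjectured threshold fails. The main tool is a bound on the Fourier weight of connected subgraphs in a spherical random geometric graph with an arbitrary measurable kernel. This bound also settles the detection threshold of noisy random geometric graphs.
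\end{abstract}

\section{Introduction}\label{se:intro}
In a latent space graph each vertex $i\in[n]$ carries an unobserved random vector $\x_i\in\RR^d$. Given the vectors, the pair $\{i,j\}$ is an edge with probability $\sigma(\inner{\x_i}{\x_j})$, independently of the other pairs. Two effects can hide the vectors from an observer of the graph. A large dimension makes the inner products nearly independent of each other, and a flat connection function $\sigma$ makes the edges nearly independent of the inner products.

Liu and R\'acz~\cite{LR} introduced a model in which a parameter $r$ measures the second effect. They proved that geometry is lost when $n^3/(r^4d)\to0$ and that, under some side conditions, signed triangles detect it when $n^3/(r^6d)\to\infty$. They conjectured that the second condition marks the true boundary. In this paper we prove their conjecture and describe the whole transition.

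\subsection{The model and the connection function}
Fix $p\in(0,1)$ and a cumulative distribution function $F$. Let $\x_1,\dots,\x_n\sim\cN(\bm0,\I_d)$ be independent. For $r>0$, let $\cG(n,p,d,r)$ be the latent space graph with connection function
\[
\sigma(x)=F\Bigl(\frac{x-\mu}{r\sqrt d}\Bigr),
\]
where $\mu$ is the unique number with $\E[\sigma(\inner{\x_1}{\x_2})]=p$. We compare it with the \ER{} graph $\cG(n,p)$. Our main assumption concerns $F$ only near its $p$-quantile $z_p$: for some $\lambda>0$ and $\gamma\in(0,1]$,
\begin{equation}\label{eq:A}
F(z_p+y)=p+\lambda y+O(|y|^{1+\gamma})\quad\text{as }y\to0. \tag{A}
\end{equation}
The impossibility result of~\cite{LR} assumes that
\begin{equation}\label{eq:B}
F\text{ has a continuously differentiable density $f$ with }\sup|f'|<\infty. \tag{B}
\end{equation}
The detection result there also requires $f>0$ and an integrability condition on $f''$. Note that \eqref{eq:B} and $f>0$ imply \eqref{eq:A} with $\gamma=1$.

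\subsection{Main results}
Throughout, $n\to\infty$, and $d\ge1$ and $r>0$ may depend on $n$ in any way.

\begin{theorem}\label{th:threshold}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Assume \eqref{eq:B}, or \eqref{eq:A} with $\gamma\ge1/2$. If $\dfrac{n^3}{(1+r)^6d}\to0$, then $\TV(\cG(n,p,d,r),\cG(n,p))\to0$.
\item Assume \eqref{eq:A}. If $\dfrac{n^3}{(1+r)^6d}\to\infty$, then $\TV(\cG(n,p,d,r),\cG(n,p))\to1$.
\end{enumerate}
\end{theorem}

Part (a) is the conjecture of~\cite{LR}. Part (b) weakens the smoothness assumptions of their detection result and removes its requirement that $d/\log^2d\gg r^6$ or $r/\log^2r\gg d^{1/6}$.

To describe the transition itself, put
\[
g_{ij}=\frac{\inner{\x_i}{\x_j}}{\sqrt d},\qquad
\kappa(t)=\frac{\sigma(\sqrt d\,t)-p}{\sqrt{p(1-p)}},\qquad
\beta=\E[g_{12}\kappa(g_{12})],\qquad
\nu=\E[\kappa(g_{12})\kappa(g_{13})],
\]
and define
\begin{equation}\label{eq:Theta}
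s=\frac{n\beta^2}{d},\qquad
\Theta=\frac{n^3\nu^2}{2}+\frac{d^2}{2}\sum_{k\ge3}\frac{s^k}{k}\in[0,\infty].
\end{equation}
The first term of $\Theta$ comes from signed cherries (paths with two edges), and the term with index $k$ comes from signed $k$-cycles. Let $\Psi(\theta)=2\Phi(\sqrt\theta/2)-1$, where $\Phi$ is the standard normal distribution function, and let $\Psi(\infty)=1$.

\begin{theorem}\label{th:exact}
Assume \eqref{eq:A}. Then
\[
\lim_{n\to\infty}\ \sup_{d\ge1,\ r>0}\bigl|\TV(\cG(n,p,d,r),\cG(n,p))-\Psi(\Theta)\bigr|=0 .
\]
If $\gamma>1/2$, the term $n^3\nu^2/2$ may be omitted from $\Theta$.
\end{theorem}

\begin{remark}
Let $\gamma>1/2$. If $d\to\infty$, only triangles matter and the distance is $\Psi(n^3\beta^6/(6d))+o(1)$. If $d$ is fixed, all cycles matter, and the distance tends to $1$ if and only if $\liminf s\ge1$. Since $\beta\sim\lambda/(r\sqrt{p(1-p)})$ as $r\to\infty$ (Lemma~\ref{lm:kappa}), consistent detection in fixed dimension has a sharp threshold at $r=\lambda\sqrt{n/(dp(1-p))}$.
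\end{remark}

\begin{remark}
The exponent $1/2$ in Theorem~\ref{th:threshold}(a) is best possible. For every $\gamma<1/2$ there is an $F$ satisfying \eqref{eq:A} for which the conclusion is false; see Proposition~\ref{pp:sharp}.
\end{remark}

The core of the proof concerns points on the sphere, where neither smoothness nor monotonicity is needed. It gives the following nonasymptotic bound.

\begin{theorem}\label{th:sphere}
Let $n,d\ge1$, let $\bu_1,\dots,\bu_n$ be independent and uniform on $\Sph$, and let $\sigma:[-1,1]\to[0,1]$ be measurable with $p=\E[\sigma(\inner{\bu_1}{\bu_2})]\in(0,1)$. Let $\cP$ be the law of the graph with edge probabilities $\sigma(\inner{\bu_i}{\bu_j})$, and put $b=\sup|\sigma-p|/\sqrt{p(1-p)}$. Then
\[
\TV(\cP,\cG(n,p))\le C\sqrt{\frac{n^3b^6}{d}},
\]
where $C$ is an absolute constant if $b\le1$, and depends only on $p$ otherwise.
\end{theorem}

\begin{remark}
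The noisy random geometric graph of~\cite{LRnoisy} has $\sigma(t)=(1-q)p+q\one\{t\ge t_{p,d}\}$ with $p$ fixed. It is shown there that geometry is detectable when $d\ll n^3q^6$ and is lost when $d\gg n^3q^2$, and the exact boundary is posed as an open problem. By Theorem~\ref{th:sphere}, geometry is lost as soon as $d\gg n^3q^6$.
\end{remark}

\subsection{Related work}
Bubeck, Ding, Eldan, and R\'acz~\cite{BDER} introduced signed triangles and found the threshold $d\asymp n^3$ for dense graphs with a hard connection rule. Mao and Wee~\cite{MW} recently computed the limiting distance in the critical window of that model, following the computation of R\'acz and Richey~\cite{RR} for Wishart matrices. For the sparse hard model, sharp thresholds are proved in~\cite{HMS,DMSWX}.

The work closest to ours is that of Mao, Wu, and Xu~\cite{MWX}. They analyze the posterior distribution of the latent points and obtain the threshold $r^6d\asymp n^3$ for the spherical analogue of $\cG(n,p,d,r)$, for certain classes of infinitely differentiable kernels. In our notation their range is $d^{5/12+\delta}\le r\ll\sqrt d\,n^{1/2-\delta}$. This covers dimensions between $n^{\delta'}$ and $n^{6/7-\delta'}$ on the critical curve, whereas the whole curve runs from $d=1$ to $d\asymp n^3$. Huang and Li~\cite{HL} find thresholds for further families of fixed kernels. Luo~\cite{Luo} treats spherical polynomial kernels of bounded degree, and Lin and Lu~\cite{LL} find the critical window for a quadratic spherical kernel. Our argument does not use the posterior distribution.

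Several ingredients of the proof have earlier sources. Adding one vertex at a time and bounding a second moment is the method of~\cite{BBN,LR}. Random masks are studied for Wishart matrices in~\cite{BBH}, and for noisy bipartite geometric graphs in~\cite{GPS}. Bangachev and Bresler~\cite{BB} bound individual Fourier coefficients of random geometric graphs. We instead bound the sum of their squares over all connected graphs of a given order, by a version of the tensor power trick. Lemma~\ref{lm:lognormal} is a form of small subgraph conditioning~\cite{Jan95}. In fixed dimension, the cycle series in \eqref{eq:Theta} is the analogue of the one found by Banerjee~\cite{Ban} for stochastic block models.

\subsection{Organization}
Section~\ref{se:pre} sets up the Fourier expansion and three auxiliary lemmas. Section~\ref{se:sphere} proves the key estimate on the sphere, and with it Theorem~\ref{th:sphere}. Section~\ref{se:lr} finds the limit law of the likelihood ratio when $\Theta$ is bounded. Section~\ref{se:end} treats unbounded $\Theta$ and completes the proofs.

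\section{Notations and preliminaries}\label{se:pre}
We write $\cQ=\cG(n,p)$ and $\eps=1/(1+r)$. The letters $Z,Z_2,Z_3,\dots$ denote independent standard normal variables, and $g$ is a copy of $g_{12}$. A prime on a latent variable denotes an independent copy. Positive constants $c,C$ may change from line to line. Outside Section~\ref{se:sphere} they may depend on $p$ and $F$.

We identify a graph $H$ on $[n]$ with its edge set. It has $e(H)$ edges and $v(H)$ non-isolated vertices. Let $\cQ^*$ be a law under which the edge indicators $a_e$ are independent with means $p_e\in(0,1)$, and put
\[
\xi^*_e=\frac{a_e-p_e}{\sqrt{p_e(1-p_e)}},\qquad \xi^*_H=\prod_{e\in H}\xi^*_e,\qquad
\tau^*=\binom n3^{-1/2}\sum_{\text{triangles }H}\xi^*_H .
\]
We drop the star when $\cQ^*=\cQ$. The $\xi^*_H$ form an orthonormal basis of $L^2(\cQ^*)$. Consider a graph whose edges, given some random variables $(\kappa_e)$, are independent with probabilities $p_e+\sqrt{p_e(1-p_e)}\,\kappa_e$. Its likelihood ratio with respect to $\cQ^*$ is $L=\E\prod_e(1+\kappa_e\xi^*_e)$, so that
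\begin{equation}\label{eq:fourier}
L=\sum_Ht(H)\xi^*_H,\qquad t(H)=\E\prod_{e\in H}\kappa_e,\qquad
\E_{\cQ^*}[L^2]=\sum_Ht(H)^2=\E\prod_e(1+\kappa_e\kappa_e').
\end{equation}
In latent space graphs $t$ is multiplicative over connected components, and hence
\begin{equation}\label{eq:conn}
\sum_Ht(H)^2\le\exp\Bigl(\sum_{H\ne\emptyset\text{ connected}}t(H)^2\Bigr).
\end{equation}

Let $H_2$ be the cherry and let $H_k$ be the $k$-cycle for $k\ge3$. These graphs have $\aut_2=2$ and $\aut_k=2k$ automorphisms. Call a graph \emph{basic of type $(j_k)_{k\ge2}$} if it is a vertex-disjoint union of $j_k$ copies of $H_k$ for each $k$. The empty graph is basic. We use the following case of a theorem of Janson~\cite[Theorem~1]{Jan94}; see also~\cite[Chapter~6]{JLR}. Here $\He_j$ is the monic Hermite polynomial of degree $j$.

\begin{proposition}\label{pp:janson}
Under $\cQ$, jointly for any finite set of types,
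\[
\sum_{H\text{ of type }(j_k)}n^{-v(H)/2}\xi_H\ \Longrightarrow\ \prod_k\frac{\He_{j_k}(Z_k)}{\aut_k^{j_k/2}\,j_k!}.
\]
\end{proposition}

\begin{lemma}\label{lm:lognormal}
Let $\alpha_2,\alpha_3,\ldots\ge0$ with $\theta=\sum_k\alpha_k^2<\infty$, and let $\max_e|p_e-p|\to0$. Suppose that $L=\sum_Ht(H)\xi^*_H$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\limsup\E_{\cQ^*}[L^2]\le e^\theta$;
\item for each fixed type with $\prod_k\alpha_k^{j_k}\ne0$, we have $n^{v(H)/2}t(H)\to\prod_k(\sqrt{\aut_k}\,\alpha_k)^{j_k}$, uniformly over basic $H$ of that type.
\end{enumerate}
Then $(L,\tau^*)\Longrightarrow\bigl(\exp(\sum_k\alpha_kZ_k-\theta/2),\,Z_3\bigr)$ under $\cQ^*$.
\end{lemma}
\begin{proof}
Let
\[
R_J=\sum_{H\text{ basic},\ v(H)\le J}n^{-v(H)/2}\prod_k(\sqrt{\aut_k}\,\alpha_k)^{j_k}\,\xi^*_H .
\]
A fixed type with $v$ vertices has $(1+o(1))n^v/\prod_k\aut_k^{j_k}j_k!$ copies. Hence $\E[R_J^2]$ and $\E[LR_J]$ both converge to the sum $e_J$ of $\prod_k\alpha_k^{2j_k}/j_k!$ over the types with at most $J$ vertices. It follows that $\limsup\E[(L-R_J)^2]\le e^\theta-e_J$, which tends to $0$ as $J\to\infty$.

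Couple $\cQ^*$ and $\cQ$ independently across edges so that $\E[\xi_e\xi_e^*]\to1$ uniformly. Since $\E[\xi_H\xi^*_{H'}]=0$ for $H\ne H'$, dropping the stars changes $R_J$ and $\tau^*$ by $o(1)$ in $L^2$. By Proposition~\ref{pp:janson}, $(R_J,\tau^*)$ converges in law to $(\sum\prod_k\alpha_k^{j_k}\He_{j_k}(Z_k)/j_k!,\,Z_3)$, where the sum is over the same types. As $J\to\infty$, this sum converges in $L^2$ to $\exp(\sum_k\alpha_kZ_k-\theta/2)$.
\end{proof}

The next bound for $U$-statistics is standard. We include its short proof.

\begin{lemma}\label{lm:U}
Let $z_1,\dots,z_n$ be i.i.d., let $\phi$ be bounded and symmetric, and put $U=\sum_{i<j}\phi(z_i,z_j)$. Let $\phi_1(z)=\E[\phi(z,z_2)]$ and
\[
\delta(\phi)=n^2|\E\phi|+n^{3/2}\norm{\phi_1}_\infty+n\norm{\phi}_\infty .
\]
If $q=q_n>0$ and $q\,\delta(\phi)\to0$, then $\E[e^{q|U|}]\to1$.
\end{lemma}
\begin{proof}
Write $U=\binom n2\E\phi+(n-1)\sum_i(\phi_1(z_i)-\E\phi)+\sum_{i<j}\phi_2(z_i,z_j)$, where $|\phi_2|\le4\norm\phi_\infty$ and $\phi_2$ has mean zero in each variable. Let $m$ be even. By Hoeffding's inequality, the middle term has $L^m$ norm at most $C\sqrt m\,n^{3/2}\norm{\phi_1}_\infty$. In the expansion of $\E[(\sum\phi_2)^m]$, a term vanishes if some index occurs just once, so each nonzero term involves at most $m$ indices. There are at most $\binom nm m^{2m}\le(enm)^m$ such terms if $m\le n$, and at most $n^{2m}\le(nm)^m$ otherwise. Thus $\norm U_m\le Cm\,\delta(\phi)$ for all even $m$, and hence for all $m\ge1$. Now sum the exponential series.
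\end{proof}

Finally we collect what we need about the connection function. Put $\kappa_2(t)=\kappa(t)-\beta t$. Whenever we assume \eqref{eq:B} in place of \eqref{eq:A}, we set $\gamma=1$.

\begin{lemma}\label{lm:kappa}
Under \eqref{eq:A} or \eqref{eq:B}, for all $d$, $r$, and $t$,
\[
0\le\beta\le C\eps,\qquad|\kappa_2(t)|\le C\eps^{1+\gamma}(1+t^2),\qquad0\le\nu\le\frac{C\eps^{2+2\gamma}}d .
\]
Under \eqref{eq:A} we also have $\beta\ge c\eps$, and $\beta\sim\lambda/(r\sqrt{p(1-p)})$ as $r\to\infty$.
\end{lemma}
\begin{proof}
The variable $g$ is symmetric, with $\E[g^2]=1$ and $\E[g^4]\le9$. Since $\kappa$ is nondecreasing, $\beta\ge0$.

First assume \eqref{eq:A}, and let $\psi(y)=F(z_p+y)-p$. Then
\begin{equation}\label{eq:t0}
\sqrt{p(1-p)}\,\kappa(t)=\psi\Bigl(\frac{t-t_0}r\Bigr),\qquad t_0=\frac{\mu}{\sqrt d}+rz_p .
\end{equation}
By \eqref{eq:A} and monotonicity, $\psi(y)$ has the sign of $y$ and $|\psi(y)|\asymp\min(|y|,1)$. So $\kappa(t)$ has the sign of $t-t_0$, and
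\[
c\eps\min(|t-t_0|,1)\le|\kappa(t)|\le C\eps(1+|t-t_0|).
\]
If $t_0\ge1$, the negative part of $\kappa(g)$ has mean at least $c\eps/2$, while the positive part has mean at most $C\eps\,\E[(1+g)\one\{g>t_0\}]\le2C\eps/t_0$. These means are equal, so $t_0$ is bounded above by a constant. In the same way it is bounded below. The Paley--Zygmund inequality gives $\PP(|g|\ge1/2)\ge1/16$, so $\PP(|g-t_0|\ge1/2)\ge1/32$ by symmetry. Hence $\beta=\E[(g-t_0)\kappa(g)]\ge c\eps$.

The upper bounds on $\beta$ and $\kappa_2$ are trivial for $r\le1$, because $\kappa$ is bounded. For $r\ge1$ we have
\[
\kappa(t)=b_0+b_1t+O(\eps^{1+\gamma}(1+t^2)),\qquad|b_1|\le C\eps .
\]
Under \eqref{eq:A} this holds with $b_1=\lambda/(r\sqrt{p(1-p)})$, since $t_0$ is bounded and $|\psi(y)-\lambda y|\le C|y|^{1+\gamma}$ for all $y$. Under \eqref{eq:B} it is Taylor's theorem, since a Lipschitz density is bounded. Now $\E[\kappa(g)]=0$ gives $b_0=O(\eps^{1+\gamma})$, and the definition of $\beta$ gives $\beta=b_1+O(\eps^{1+\gamma})$. This proves all the claims about $\beta$ and $\kappa_2$.

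Let $\rho=\norm{\x_1}/\sqrt d$. Then $\nu$ is the variance of $\E[\kappa(g_{12})\mid\x_1]=\E_Z[\kappa_2(\rho Z)]$. Let $\varphi_\rho$ be the density of $\rho Z$. We have $\int(1+t^2)|\varphi_\rho-\varphi_1|\,dt\le C|\rho^2-1|$. For $\rho^2\in[1/2,2]$ this follows by differentiating in $\rho$, and otherwise the integral is at most $3+\rho^2\le7|\rho^2-1|$. Therefore $\nu\le C\eps^{2+2\gamma}\E[(\rho^2-1)^2]=2C\eps^{2+2\gamma}/d$.
\end{proof}

\section{Impossibility of detecting geometry on the sphere}\label{se:sphere}
In this section $\bu,\bu_1,\bu_2,\dots$ are independent and uniform on $\Sph$. We fix $K\ge2$, and all constants depend only on $K$.

\begin{definition}
A measurable function $h:[-1,1]\to\RR$ is \emph{admissible} if $h(\inner{\bu_1}{\bu_2})$ has mean zero and variance at most $1$, and $0\le1+h(x)h(y)\le K$ for all $x,y$.
\end{definition}

Every $h$ with mean zero and $|h|\le1$ is admissible. So is $h=(\sigma-p)/\sqrt{p(1-p)}$, for any $[0,1]$-valued $\sigma$ with mean $p$, provided that $K\ge1/\min(p,1-p)$. Indeed, in that case
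\[
1+h(x)h(y)=\frac{\sigma(x)\sigma(y)}{p}+\frac{(1-\sigma(x))(1-\sigma(y))}{1-p}.
\]
Assign an admissible function $h_e$ to each pair $e=\{i,j\}$, and put
\[
t(H)=\E\prod_{\{i,j\}\in H}h_{ij}(\inner{\bu_i}{\bu_j}),\qquad
W_{ij}=h_{ij}(\inner{\bu_i}{\bu_j})\,h_{ij}(\inner{\bu_i'}{\bu_j'}).
\]
By rotation invariance, $t(H)=0$ whenever $H$ has a vertex of degree one. The following is the key estimate of the paper.

\begin{proposition}\label{pp:key}
There are $c,C>0$ such that if $0<w\le1$ and $nw\le c\sqrt d$, then for every $k\ge3$,
\[
\sum_{\substack{H\text{ on }[n]\text{ connected}\\ v(H)=k}}w^{e(H)}t(H)^2\le\sqrt d\,\Bigl(\frac{Cnw}{\sqrt d}\Bigr)^k .
\]
\end{proposition}

We first prove a bound that looks far weaker: the same sum over \emph{all} graphs on $N$ vertices is at most $C^N$. We then apply that bound to a larger system with a larger weight $w$, in which each connected graph is counted very many times.

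\subsection{An exponential bound for the second moment}
Call a family of unit vectors \emph{good} if its Gram matrix $\bR$ satisfies $\norm{\bR-\I}_F\le1/2$.

\begin{lemma}\label{lm:star}
If $\bv_1,\dots,\bv_m$ is good, $1\le m\le\sqrt d/4$, and $h_1,\dots,h_m$ are admissible, then
\[
\sum_{I\subset[m]}\Bigl(\E\prod_{i\in I}h_i(\inner{\bv_i}{\bu})\Bigr)^2\le2 .
\]
\end{lemma}
\begin{proof}
The vector $(\inner{\bv_i}{\bu})_{i\le m}$ has density
\[
\pi(\y)=\frac{c_m}{\sqrt{\det\bR}}(1-z)_+^{(d-m-2)/2},\qquad z=\y^\top\bR^{-1}\y,\qquad
c_m=\frac{\Gamma(d/2)}{\Gamma(1/2)^m\,\Gamma((d-m)/2)} .
\]
The product of its marginals is $\pi_0(\y)=c_1^m\prod_i(1-y_i^2)_+^{(d-3)/2}$. The functions $\prod_{i\in I}h_i(y_i)$ are orthogonal in $L^2(\pi_0)$ and have norm at most $1$. By Bessel's inequality, the sum in the lemma is at most $\int\pi^2/\pi_0$.

Let $0<z<1$. Since $\bR$ has unit diagonal, $y_i^2\le z$, and so $\log(1-y_i^2)\ge(y_i^2/z)\log(1-z)$ by concavity. Hence
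\[
\frac{\pi(\y)^2}{\pi_0(\y)}\le\frac{c_m^2}{c_1^m\det\bR}(1-z)^{d-m-2-d\norm\y^2/(2z)}
\le\frac{c_m^2}{c_1^m\det\bR}\exp\Bigl(-(d-m-2)z+\frac{d\norm\y^2}2\Bigr).
\]
In the second step the exponent of $1-z$ is positive, because $\norm\y^2\le3z/2$ and $m+2<d/4$. Log-convexity of $\Gamma$ gives $\sqrt{x-1/2}\le\Gamma(x+1/2)/\Gamma(x)\le\sqrt x$, so $c_m\le(d/2\pi)^{m/2}$ and $c_1\ge((d-2)/2\pi)^{1/2}$. Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\bR$; their sum is $m$. Evaluating the Gaussian integral gives
\begin{align*}
\int\frac{\pi^2}{\pi_0}
&\le\Bigl(1-\frac2d\Bigr)^{-m/2}\prod_{i=1}^m\Bigl(1-(\lambda_i-1)^2-\frac{2(m+2)\lambda_i}d\Bigr)^{-1/2}\\
&\le\Bigl(1-\frac14-\frac{2m(m+3)}d\Bigr)^{-1/2}\le2,
\end{align*}
since $2m(m+3)\le8m^2\le d/2$.
\end{proof}

\begin{lemma}\label{lm:bad}
The probability that $\bu_1,\dots,\bu_m$ is not good is at most $5^{m^2}e^{-d/288}$.
\end{lemma}
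\begin{proof}
Write $\bu_i=\x_i/\norm{\x_i}$ with $\x_i$ standard normal, and let $\bG=(\inner{\x_i}{\x_j}/d)_{i,j\le m}$. If $\norm{\bG-\I}_F\le1/3$, then the diagonal entries of $\bG$ are at least $2/3$, and the family is good. Let $\bm B$ be symmetric with $\norm{\bm B}_F=1$. Diagonalizing $\bm B$ and using $\E[e^{x(Z^2-1)}]\le e^{2x^2}$ for $|x|\le1/4$, we get $\E[\exp(xd\inner{\bm B}{\bG-\I})]\le e^{2x^2d}$ for such $x$. Taking $x=1/24$ yields $\PP(\inner{\bm B}{\bG-\I}>1/6)\le e^{-d/288}$. Finish with a union bound over a $1/2$-net of such matrices $\bm B$, which can be chosen with at most $5^{m^2}$ elements.
\end{proof}

For a graph $M$, put $\mathcal Z(M)=\sum_{H\subset M}t(H)^2=\E\prod_{e\in M}(1+W_e)$. Each factor in this product lies in $[0,K]$. Fix $c_0\in(0,1/4]$ with $c_0^2\log(20K)\le1/288$.

\begin{lemma}\label{lm:degree}
If $M$ is a graph on $[N]$ with maximum degree $\Delta\le c_0\sqrt d$, then $\mathcal Z(M)\le6^N$.
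\end{lemma}
\begin{proof}
We may assume $\Delta\ge1$. Let $\mathcal I$ be the family of nonempty sets that lie inside the neighborhood of some vertex. Then $|\mathcal I|\le N2^\Delta$. Call a set $I$ \emph{bad} if $(\bu_i)_{i\in I}$ or $(\bu_i')_{i\in I}$ is not good.

For a collection $\mathcal C\subset\mathcal I$ of pairwise disjoint sets, let $V$ be the complement of their union. For $v\in V$, let $I_v$ be the set of neighbors of $v$ that lie in $V$ and are smaller than $v$. Define
\[
\Pi_{\mathcal C}=\prod_{v\in V}\Bigl(\one\{I_v\text{ is not bad}\}\prod_{i\in I_v}(1+W_{iv})\Bigr).
\]
Given the vectors with index less than $v$, the factor belonging to $v$ has expectation at most $2$. To see this, expand the product over $I_v$, and apply the Cauchy--Schwarz inequality and Lemma~\ref{lm:star}. Integrating out the vertices in decreasing order gives $\E[\Pi_{\mathcal C}]\le2^N$.

For any realization of the vectors, consider a maximal collection $\mathcal C$ of pairwise disjoint bad members of $\mathcal I$. By maximality no $I_v$ is bad, and at most $\Delta^2|\mathcal C|$ edges have an endpoint outside $V$. So, summing over all disjoint collections, we have the pointwise bound
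\[
\prod_{e\in M}(1+W_e)\le\sum_{\mathcal C}K^{\Delta^2|\mathcal C|}\,\Pi_{\mathcal C}\prod_{I\in\mathcal C}\one\{I\text{ is bad}\}.
\]
For each fixed $\mathcal C$, the random factors on the right depend on disjoint sets of vertices and are therefore independent. By Lemma~\ref{lm:bad},
\[
\mathcal Z(M)\le2^N\bigl(1+2(5K)^{\Delta^2}e^{-d/288}\bigr)^{N2^\Delta}
\le2^N\exp\bigl(N(20K)^{\Delta^2}e^{-d/288}\bigr)\le(2e)^N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:crude}
There are $c,C>0$ such that if $0<w\le1$ and $Nw\le1+c\sqrt d$, then
\[
\sum_{H\text{ on }[N]}w^{e(H)}t(H)^2\le C^N .
\]
\end{lemma}
\begin{proof}
The sum equals $\E[\mathcal Z(M)]$ for $M\sim\cG(N,w)$. Let $D=\lfloor c_0\sqrt d/2\rfloor$. Let $D_v^+$ and $D_v^-$ be the numbers of neighbors of $v$ in $M$ that are larger and smaller than $v$, respectively. By deleting at most $\sum_v[(D_v^+-D)_++(D_v^--D)_+]$ edges, we reach a graph of maximum degree at most $2D$. Each deletion costs a factor of at most $K$, so Lemma~\ref{lm:degree} gives
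\[
\mathcal Z(M)\le6^N\prod_vK^{(D_v^+-D)_+}\prod_vK^{(D_v^--D)_+}.
\]
The $D_v^+$ are independent binomial variables with means at most $Nw$, and so are the $D_v^-$. By the Cauchy--Schwarz inequality, $\E[\mathcal Z(M)]\le6^N(1+K^{-2D}e^{K^2Nw})^N$. With $c=c_0K^{-2}\log K$, we have $K^{-2D}e^{K^2Nw}\le K^2e^{K^2}$.
\end{proof}

\subsection{Amplifying the bound}
\begin{proof}[Proof of Proposition~\ref{pp:key}]
Take $c$ from Lemma~\ref{lm:crude}. Fix $V\subset[n]$ with $|V|=k$. Let $\Sigma(w)$ be the sum of $w^{e(H)}t(H)^2$ over the connected graphs with vertex set exactly $V$. Put
\[
\bar w=\max(w,1/k),\qquad m=\Bigl\lfloor\frac{1+c\sqrt d}{k\bar w}\Bigr\rfloor .
\]
Since $1\le k\bar w\le1+c\sqrt d$, we have $m\ge1$, and therefore $m\ge c\sqrt d/(2k\bar w)$.

Form a new system on the $N=km$ vertices $V\times[m]$. Give the pair $\{(i,a),(j,b)\}$ the function $h_{ij}$ if $i\ne j$, and the zero function if $i=j$. Call a set a \emph{transversal} if it contains exactly one vertex $(i,a)$ for each $i\in V$. There are $(m!)^{k-1}$ partitions of $V\times[m]$ into $m$ transversals. Choose such a partition, and a connected spanning graph on each part. Different choices give different graphs, because the parts are the connected components. By multiplicativity of $t$ and Lemma~\ref{lm:crude} with weight $\bar w$,
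\[
(m!)^{k-1}\,\Sigma(\bar w)^m\le C^{km}.
\]
Take $m$th roots, and use $m!\ge(m/e)^m$ and $k\bar w\ge1$. This gives
\[
\Sigma(\bar w)\le C^k\Bigl(\frac{2ek\bar w}{c\sqrt d}\Bigr)^{k-1}\le\sqrt d\,\Bigl(\frac{C'k\bar w}{\sqrt d}\Bigr)^k .
\]
Every graph that contributes to $\Sigma$ has minimum degree at least two, and so has at least $k$ edges. Hence $\Sigma(w)\le(w/\bar w)^k\,\Sigma(\bar w)\le\sqrt d\,(C'kw/\sqrt d)^k$. Finally, there are $\binom nk\le(en/k)^k$ choices of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sphere}]
Assume $b>0$ and put $w=\min(b^2,1)$. The function $h=(\sigma-p)/\sqrt{wp(1-p)}$ is admissible, with $K=2$ if $b\le1$ and with $K=1/\min(p,1-p)$ otherwise. The Fourier coefficients of $L=d\cP/d\cQ$ are $w^{e(H)/2}t(H)$. We may assume that $n^3w^3/d$ is less than a small constant, since otherwise the claim is trivial. Then $nw/\sqrt d$ is small as well. Summing Proposition~\ref{pp:key} over $k\ge3$ and using \eqref{eq:conn}, we obtain
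\[
4\TV(\cP,\cQ)^2\le\E_\cQ[L^2]-1\le\exp(Cn^3w^3/d)-1\le C'n^3b^6/d.\qedhere
\]
\end{proof}

\section{The likelihood ratio up to the threshold}\label{se:lr}
We return to $\cG(n,p,d,r)$ and prove the following.

\begin{proposition}\label{pp:limit}
Assume \eqref{eq:A} or \eqref{eq:B}. Consider any sequence of triples $(n,d,r)$ with $n\to\infty$, $n\eps^2=O(d^{1/3})$, and $\Theta\to\theta<\infty$. Then $\TV(\cG(n,p,d,r),\cG(n,p))\to\Psi(\theta)$.
\end{proposition}

Let $L$ be the likelihood ratio with respect to $\cQ$. The distance equals $\E_\cQ[(1-L)_+]$, and $\E[(1-e^{\sqrt\theta Z-\theta/2})_+]=\Psi(\theta)$. So it suffices to show that $L\Longrightarrow e^{\sqrt\theta Z-\theta/2}$ under $\cQ$.

We may pass to subsequences. Assume then that
\[
\frac{n^3\nu^2}2\to\alpha_2^2,\qquad\frac{d^2s^k}{2k}\to\alpha_k^2\quad(k\ge3),
\]
with all $\alpha_k\ge0$. Since $\Theta$ is bounded, $s\le s_0$ for some $s_0<1$, and $d^2s^k\le6\Theta s_0^{k-3}$. By dominated convergence, $\sum_k\alpha_k^2=\theta$. Splitting at $d=\exp(\sqrt{\log n})$, we may also assume that we are in one of two regimes: the \emph{high dimension regime} $\log n=d^{o(1)}$, or the \emph{low dimension regime} $d=n^{o(1)}$.

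We begin with a truncation. Put $\ell=\log^2(nd)$ and $\rho_i=\norm{\x_i}/\sqrt d$. Call a quantity \emph{negligible} if it is $O((nd)^{-A})$ for every fixed $A$. By Gaussian concentration, $\PP(|\rho_i-1|>\ell/\sqrt d)$ is negligible. So is $\PP(|g|>\ell)$, because $\E[e^{g/2}]=(1-1/(4d))^{-d/2}\le2$. We modify the model in two ways.
\begin{itemize}
\item Condition each $\x_i$ on $|\rho_i-1|\le\ell/\sqrt d$. The vectors remain i.i.d.\ and rotation invariant. We write $\tE$ for the resulting expectation, and take all suprema over the conditioned support.
\item In the high dimension regime, replace $\kappa$ by $\tk(t)=\kappa(t)\one\{|t|\le\ell\}$. In the low dimension regime, set $\tk=\kappa$.
\end{itemize}
The likelihood ratio $\tilde L$ of the modified model satisfies $\E_\cQ|L-\tilde L|\to0$, so we may work with $\tilde L$.

Let $\eta(\x)=\tE[\tk(g_{12})\mid\x_1=\x]$, which depends only on $\norm\x$. Both $\tE[\eta]$ and $\tE[\eta^2]-\nu$ are negligible. Define
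\[
S=(n-1)\sum_{i=1}^n\eta(\x_i)\eta(\x_i').
\]
In both regimes we will see that $n\norm\eta_\infty^2\to0$. Given this, a Taylor expansion shows that whenever $q_n\to q<\infty$,
\begin{equation}\label{eq:S}
\tE[e^{q_nS}]=\Bigl(1+q_n(n-1)\tE[\eta]^2+(1+o(1))\frac{q_n^2n^2}2\tE[\eta^2]^2\Bigr)^n\to e^{q^2\alpha_2^2}.
\end{equation}

\subsection{The high dimension regime}
Here $d\to\infty$, so $s\to0$ and $\theta=\alpha_2^2+\alpha_3^2$. Also $\ell=d^{o(1)}$. By Lemma~\ref{lm:kappa},
\begin{equation}\label{eq:b}
|\tk|\le b:=C\eps\ell^2,\qquad\sqrt n\,b\le d^{1/6+o(1)}.
\end{equation}
We treat the directions of the vectors first, and then their norms.

\medskip\noindent\emph{Step 1: conditioning on the norms.}
Let $\rho=(\rho_1,\dots,\rho_n)$. Write $g_{ij}=\rho_i\rho_j\omega_{ij}$, where $\omega_{ij}=\sqrt d\inner{\bu_i}{\bu_j}$ and the $\bu_i$ are uniform on $\Sph$ and independent of $\rho$. Put
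\[
m_e=\tE[\tk(g_e)\mid\rho],\qquad\beta_e=\tE[\omega_e\tk(g_e)\mid\rho].
\]
The laws of $\omega_e$ and $Z$ are at total variation distance $O(1/d)$~\cite{DF}. Also $\TV(yZ,Z)\le C|y-1|$ for $y>0$. In the original model $g$ has the law of $\rho_1Z$, so $\TV(g,Z)\le C/\sqrt d$. Therefore the law of $g_e$ given $\rho$ is within $C\ell/\sqrt d$ of the original law of $g$. Apply this to the bounded functions $\tk(t)$ and $t\tk(t)$. Their means under the law of $g$ are $0$ and $\beta$, up to negligible errors. Since $\rho_i\rho_j=1+O(\ell/\sqrt d)$, we get
\begin{equation}\label{eq:m}
\sqrt n\,\bigl(|m_e|+|\beta_e-\beta|\bigr)\le d^{-1/3+o(1)},
\end{equation}
uniformly in $e$ and $\rho$. Let $m=\sup_{e,\rho}|m_e|$. Then $nm^2\to0$. Since $\eta(\x_1)=\tE[m_{12}\mid\x_1]$, we also have $n\norm\eta_\infty^2\to0$.

Let $\cQ_\rho$ be the law with independent edges of probabilities $p_e=p+\sqrt{p(1-p)}\,m_e$. Let $L_\rho$ be the likelihood ratio of the modified model given $\rho$, with respect to $\cQ_\rho$. Its Fourier coefficients $t_\rho(H)$ are those of a spherical model with the mean zero functions
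\[
h_{ij}(x)=\sqrt{\frac{p(1-p)}{p_{ij}(1-p_{ij})}}\,\bigl(\tk(\rho_i\rho_j\sqrt d\,x)-m_{ij}\bigr),\qquad|h_{ij}|\le3b .
\]

\medskip\noindent\emph{Step 2: the directions contribute triangles.}
All estimates in this step are uniform in $\rho$. Put $w=\min(9b^2,1)$. For large $n$, the functions $h_e/\sqrt w$ are admissible with $K=2/\min(p,1-p)$. By \eqref{eq:b}, $nw/\sqrt d\le d^{-1/6+o(1)}$. So Proposition~\ref{pp:key} gives
\begin{equation}\label{eq:four}
\sum_{H\text{ connected},\ v(H)\ge4}t_\rho(H)^2\le2\sqrt d\,\Bigl(\frac{Cnw}{\sqrt d}\Bigr)^4\le d^{-1/6+o(1)}.
\end{equation}

For triangles we use spherical harmonics. The integral operator with kernel $h_e(\inner\bu\bv)$ acts as a scalar $\hat h_e(j)$ on the harmonics of degree $j$. These spaces have dimensions $N_1=d$ and $N_j\ge d^2/2$ for $j\ge2$. We have
\[
\hat h_e(0)=0,\qquad\hat h_e(1)=(1+o(1))\frac{\beta_e}{\sqrt d},\qquad\sum_jN_j\hat h_e(j)^2\le9b^2 .
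\]
In particular, $|\hat h_e(j)|\le Cb/d$ for $j\ge2$. For a triangle $H$, the Cauchy--Schwarz inequality now gives
\[
t_\rho(H)=\sum_jN_j\prod_{e\in H}\hat h_e(j)=\frac{1+o(1)}{\sqrt d}\prod_{e\in H}\beta_e+O\Bigl(\frac{b^3}d\Bigr).
\]
By \eqref{eq:b} and \eqref{eq:m}, $n^{3/2}t_\rho(H)=n^{3/2}\beta^3/\sqrt d+o(1)\to\sqrt6\,\alpha_3$. Single edges and cherries have coefficient zero. So \eqref{eq:conn} and \eqref{eq:four} give $\limsup\E_{\cQ_\rho}[L_\rho^2]\le e^{\alpha_3^2}$. Since $t_\rho$ is multiplicative, Lemma~\ref{lm:lognormal} applies with $\cQ^*=\cQ_\rho$ and with $\alpha_3$ as the only amplitude.

We may replace $\tau^*$ by $\tau$ in its conclusion. Indeed, $\xi_e=m_e+(1+o(1))\xi_e^*$, and expanding each triangle gives
\[
\E_{\cQ_\rho}[(\tau-\tau^*)^2]\le o(1)+C(m^2+nm^4+n^3m^6)\to0 .
\]
Thus $(L_\rho,\tau)\Longrightarrow(\Lambda(Z),Z)$ under $\cQ_\rho$, where $\Lambda(z)=e^{\alpha_3z-\alpha_3^2/2}$. For fixed $B>0$ put $\Lambda_B=\min(\Lambda,B)$. Then
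\begin{equation}\label{eq:L1}
\E_{\cQ_\rho}|L_\rho-\Lambda_B(\tau)|
=1+\E_{\cQ_\rho}\bigl[\Lambda_B(\tau)-2\min(L_\rho,\Lambda_B(\tau))\bigr]\to1-\E[\Lambda_B(Z)].
\end{equation}
This holds along every sequence of values of $\rho$, and hence uniformly in $\rho$.

\medskip\noindent\emph{Step 3: the norms contribute cherries.}
Let $L_0=\tE[d\cQ_\rho/d\cQ]$. By \eqref{eq:fourier} with $\kappa_e=m_e$,
\[
\E_\cQ[L_0^2]\le\tE\Bigl[\exp\Bigl(\sum_em_em_e'\Bigr)\Bigr]=\tE[e^{S+U}].
\]
Here $U$ is the $U$-statistic of the pairs $(\x_i,\x_i')$ with kernel
\[
\phi=m_{12}m_{12}'-\eta(\x_1)\eta(\x_1')-\eta(\x_2)\eta(\x_2').
\]
For this kernel $\phi_1$ is the negligible constant $-\tE[\eta]^2$, and $|\phi|\le3m^2$. So $\delta(\phi)\to0$. For fixed $q>1$, H\"older's inequality, Lemma~\ref{lm:U}, and \eqref{eq:S} give $\limsup\tE[e^{S+U}]\le e^{q\alpha_2^2}$. Letting $q\downarrow1$, we get $\limsup\E_\cQ[L_0^2]\le e^{\alpha_2^2}$.

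The coefficient of $L_0$ at $j$ disjoint cherries is $\tE[\eta^2]^j$, and $n^{3/2}\tE[\eta^2]\to\sqrt2\,\alpha_2$. By Lemma~\ref{lm:lognormal}, with $\alpha_2$ as the only amplitude,
\begin{equation}\label{eq:L0}
(L_0,\tau)\Longrightarrow(e^{\alpha_2Z_2-\alpha_2^2/2},Z_3)\quad\text{under }\cQ .
\end{equation}

Finally, $\tilde L=\tE[L_\rho\,d\cQ_\rho/d\cQ]$. So \eqref{eq:L1} gives
\[
\limsup\E_\cQ|\tilde L-\Lambda_B(\tau)L_0|\le1-\E[\Lambda_B(Z)],
\]
and the right side tends to $0$ as $B\to\infty$. Together with \eqref{eq:L0}, this shows that $\tilde L\Longrightarrow e^{\alpha_2Z_2+\alpha_3Z_3-\theta/2}$, as required.

\subsection{The low dimension regime}
Here $d$, $\ell$, $\norm{\x_i}$, and $|g_e|$ are all at most $n^{o(1)}$, and $\eps\le n^{-1/2+o(1)}$. By symmetry, $\tE[g_{12}\mid\x_1]=0$. Lemma~\ref{lm:kappa} therefore gives
\begin{equation}\label{eq:low}
\beta+|\kappa(g_e)|\le n^{-1/2+o(1)},\qquad|\kappa_2(g_e)|+\norm\eta_\infty\le n^{-(1+\gamma)/2+o(1)}.
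\end{equation}
In particular, $n\norm\eta_\infty^2\to0$.

Let $\X$ be the $n\times d$ matrix with rows $\x_i$. Put $q=1+n^{-\gamma/4}$ and $\cE=\{\norm\X_{\rm op}^2\le qn\}$. A standard normal matrix satisfies $\PP(\norm\X_{\rm op}>\sqrt n+\sqrt d+x)\le e^{-x^2/2}$ for $x\ge0$~\cite[Theorem~II.13]{DS}. So $\cE$ fails with negligible probability, also after the conditioning. It is therefore enough to find the limit law of
\[
L_1=\tE\Bigl[\one_\cE\prod_e(1+\kappa(g_e)\xi_e)\Bigr].
\]
We check the two conditions of Lemma~\ref{lm:lognormal} for the full sequence $(\alpha_k)$.

\medskip\noindent\emph{Condition (ii).}
For fixed $H$, the coefficient of $L_1$ differs negligibly from the coefficient $t(H)$ of the original model, which is multiplicative. For a cherry, $n^{3/2}t(H)=n^{3/2}\nu\to\sqrt2\,\alpha_2$. For a $k$-cycle, $\E\prod_{e\in H}g_e=d^{1-k/2}$. Each moment of $g$ is bounded uniformly in $d$, so Lemma~\ref{lm:kappa} and H\"older's inequality give
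\[
n^{k/2}t(H)=n^{k/2}\bigl(\beta^kd^{1-k/2}+O(\eps^{k+\gamma})\bigr)=ds^{k/2}+o(1)\to\sqrt{2k}\,\alpha_k .
\]

\medskip\noindent\emph{Condition (i).}
Put $W_e=\kappa(g_e)\kappa(g_e')$, so that $|W_e|\le n^{-1+o(1)}$. As in \eqref{eq:fourier},
\[
\E_\cQ[L_1^2]\le\tE\Bigl[\one_\cE\prod_e(1+W_e)\Bigr]
=(1+o(1))\,\tE\Bigl[\one_\cE\exp\Bigl(\sum_e\bigl(W_e-\tfrac12W_e^2\bigr)\Bigr)\Bigr].
\]
Let $Y=\frac{\beta^2}{2d}\norm{\X^\top\X'}_F^2$. Then $\sum_e\beta^2g_eg_e'=Y-\frac{\beta^2}{2d}\sum_i\norm{\x_i}^2\norm{\x_i'}^2$, and hence
\[
\sum_e\bigl(W_e-\tfrac12W_e^2\bigr)=Y+S+U-d^2\Bigl(\frac s2+\frac{s^2}4\Bigr)+\frac{n\beta^4}4 ,
\]
where $U$ is now the $U$-statistic with kernel
\begin{align*}
\phi={}&\bigl[W_{12}-\beta^2g_{12}g_{12}'-\eta(\x_1)\eta(\x_1')-\eta(\x_2)\eta(\x_2')\bigr]-\tfrac12\bigl[W_{12}^2-\beta^4\bigr]\\
&-\frac{\beta^2}{2d(n-1)}\bigl[\norm{\x_1}^2\norm{\x_1'}^2+\norm{\x_2}^2\norm{\x_2'}^2-2d^2\bigr].
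\end{align*}
By \eqref{eq:low}, the first term is bounded by $n^{-1-\gamma/2+o(1)}$. Its conditional mean given $(\x_1,\x_1')$ is $-\tE[\eta]^2$, which is negligible. The other two terms are bounded by $n^{-2+o(1)}$. The mean of the third term is negligible. The mean of the second is bounded by $n^{-2-\gamma+o(1)}$, because $\E[\kappa(g)^2]=\beta^2+\E[\kappa_2(g)^2]=\beta^2+O(\eps^{2+2\gamma})$. Altogether $\delta(\phi)\le n^{-\gamma/2+o(1)}$.

The exponent conjugate to $q$ is $1+n^{\gamma/4}$. Since $n\beta^4\to0$, H\"older's inequality and Lemma~\ref{lm:U} give
\begin{equation}\label{eq:holder}
\E_\cQ[L_1^2]\le(1+o(1))\,e^{-d^2(s/2+s^2/4)}\,\tE\bigl[\one_\cE\,e^{q(Y+S)}\bigr]^{1/q}.
\end{equation}

Let $\bG$ be an independent $d\times d$ standard normal matrix, and put $\y_i=\beta\sqrt{q/d}\,\bG^\top\x_i$. Then
\[
e^{qY}=\E_{\bG}\exp\Bigl(\sum_i\inner{\y_i}{\x_i'}\Bigr),\qquad\text{and on $\cE$,}\quad\sum_i\norm{\y_i}^2\le q^2s\norm\bG_F^2 .
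\]
Fix $\X$, and tilt the law of $\X'$ by $e^{qS}$. The $\x_i'$ remain independent and symmetric. By \eqref{eq:low}, each has density at most $1+n^{-\gamma+o(1)}\le q$ with respect to $\cN(\bm0,\I_d)$. Under the tilted law, for every $\y$,
\[
\E[e^{\inner\y{\x_i'}}]=1+\E[\cosh\inner\y{\x_i'}-1]\le1+q\bigl(e^{\norm\y^2/2}-1\bigr)\le e^{q\norm\y^2/2}.
\]
Averaging over $\bG$ and then over $\X$, we obtain
\[
\tE\bigl[\one_\cE\,e^{q(Y+S)}\bigr]\le(1-q^3s)^{-d^2/2}\,\tE[e^{qS}]=(1+o(1))(1-s)^{-d^2/2}e^{\alpha_2^2}.
\]
The last step uses \eqref{eq:S}, $s\le s_0<1$, and $d^2(q-1)\to0$. As $(1-s)^{-d^2/2}e^{\alpha_2^2}\ge1$, we may drop the power $1/q$ after substituting this bound into \eqref{eq:holder}. We conclude that
\[
\E_\cQ[L_1^2]\le(1+o(1))\exp\Bigl(\alpha_2^2+\frac{d^2}2\sum_{k\ge3}\frac{s^k}k\Bigr)\to e^\theta .
\]
Lemma~\ref{lm:lognormal} now gives $L_1\Longrightarrow e^{\sqrt\theta Z-\theta/2}$. This completes the proof of Proposition~\ref{pp:limit}.\qed

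\section{Detecting geometry and concluding the proofs}\label{se:end}
Passing to an induced subgraph cannot increase the total variation distance. We use this to deduce detection from Proposition~\ref{pp:limit}.

\begin{proof}[Proof of Theorem~\ref{th:exact}]
It suffices to show that the distance tends to $\Psi(\theta)$ along any sequence with $\Theta\to\theta\in[0,\infty]$. By Lemma~\ref{lm:kappa},
\begin{equation}\label{eq:lower}
\Theta\ge\frac{d^2s^3}{6}=\frac{n^3\beta^6}{6d}\ge\frac{cn^3\eps^6}d .
\end{equation}
So if $\theta<\infty$, then $n\eps^2=O(d^{1/3})$ and Proposition~\ref{pp:limit} applies. Let $\theta=\infty$. After passing to a subsequence, either $\eps^6/d\to0$ or $\eps^6/d$ is bounded away from zero.

Suppose first that $\eps^6/d\to0$. Let $\Theta(x)$ be given by \eqref{eq:Theta} with $n$ replaced by a real number $x\ge0$, and with the same $d$ and $r$. This function increases continuously from $0$ to $\infty$ on $[0,d/\beta^2)$. Fix $B>0$ and define $x_n$ by $\Theta(x_n)=B$. Eventually $x_n\le n$. By Lemma~\ref{lm:kappa}, $\Theta(x)\to0$ for each fixed $x$, so $x_n\to\infty$. Moreover $x_n\beta^2/d\le s_0$ for some $s_0=s_0(B)<1$, so that $x\Theta'(x)\le3B/(1-s_0)$ for $x\le x_n$. Hence $\Theta(\lfloor x_n\rfloor)\to B$. Apply the finite case to the subgraph induced by the first $\lfloor x_n\rfloor$ vertices. This gives
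\[
\liminf\TV(\cG(n,p,d,r),\cG(n,p))\ge\Psi(B),
\]
and we let $B\to\infty$.

Suppose next that $\eps^6/d$ is bounded away from zero, so that $d$ and $r$ are bounded. Consider the symmetric operator with kernel $\kappa(\inner\x\y/\sqrt d)$ on $L^2(\cN(\bm0,\I_d))$. Its quadratic form at the first coordinate function equals $\beta/\sqrt d$. For a $4$-cycle $H$, the mean of $\xi_H$ in $\cG(n,p,d,r)$ is the trace of the fourth power of this operator. So it is at least $\beta^4/d^2$, which is bounded away from zero, while under $\cQ$ it is zero. Over $\lfloor n/4\rfloor$ vertex-disjoint $4$-cycles, the variables $\xi_H$ are bounded and independent in both models. By Chebyshev's inequality their average separates the models, and the distance tends to $1$.

Finally, let $\gamma>1/2$. If $n^3\eps^6/d\to\infty$, then by \eqref{eq:lower} $\Theta\to\infty$ with or without its first term. If $n^3\eps^6/d$ is bounded, then $\eps^6/d\to0$, so $\eps^{4\gamma-2}/d\to0$. The first term of $\Theta$ then tends to zero, because by Lemma~\ref{lm:kappa},
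\begin{equation}\label{eq:cherry}
n^3\nu^2\le C\,\frac{n^3\eps^6}d\cdot\frac{\eps^{4\gamma-2}}d .
\end{equation}
In both cases, omitting that term changes $\Psi(\Theta)$ by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
In part (a) we have $d^2s^3\le Cn^3\eps^6/d\to0$. The bound \eqref{eq:cherry} holds under either assumption, so $\gamma\ge1/2$ gives $n^3\nu^2\to0$. Thus $\Theta\to0$, and Proposition~\ref{pp:limit} applies with $\theta=0$. Part (b) follows from Theorem~\ref{th:exact} and \eqref{eq:lower}.
\end{proof}

We finish by showing that the regularity assumed in Theorem~\ref{th:threshold}(a) cannot be lowered.

\begin{proposition}\label{pp:sharp}
Let $0<\gamma<1/2$ and $\lambda>0$, and suppose that $F(z_p+y)=p+\lambda y+|y|^{1+\gamma}$ for all small $|y|$. Let $d$ be fixed and $r=\sqrt n\log n$. Then $n^3/(r^6d)\to0$, but $\TV(\cG(n,p,d,r),\cG(n,p))\to1$.
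\end{proposition}
\begin{proof}
We have $\psi(y)=\lambda y+|y|^{1+\gamma}+O(y^2)$ for all real $y$. Let $\rho=\norm{\x_1}/\sqrt d$. By \eqref{eq:t0} and the boundedness of $t_0$,
\[
\sqrt{p(1-p)}\;\E[\kappa(g_{12})\mid\x_1]
=-\frac{\lambda t_0}r+\frac{\E_Z|\rho Z-t_0|^{1+\gamma}}{r^{1+\gamma}}+O\Bigl(\frac{1+\rho^2}{r^2}\Bigr).
\]
The variance over $\rho$ of $\E_Z|\rho Z-t_0|^{1+\gamma}$ is a positive continuous function of $t_0$, so it is bounded away from zero. Hence $\nu\ge c_d\,r^{-2-2\gamma}$ for large $r$, where $c_d>0$. It follows that
\[
\Theta\ge\frac{n^3\nu^2}2\ge\frac{c_d^2\,n^{1-2\gamma}}{2(\log n)^{4+4\gamma}}\to\infty,
\]
and Theorem~\ref{th:exact} gives the claim.
\end{proof}

\end{document}
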